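\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\BG}{\mathcal{BG}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trans}{^\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bone}{\mathbf{1}}

\title{A short proof of the multiplicity theorem for block graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the inverse eigenvalue problem of a graph $G$ one looks for the spectra of
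real symmetric matrices whose nonzero off-diagonal entries sit exactly on the
edges of $G$. Lin, Oblak and \v{S}migoc obtained a large family of spectrally
arbitrary multiplicity lists for block graphs by appending cliques one at a
time. We give a short proof of their theorem that treats all the cliques at
once, using one fixed point equation for Schur complements and a plane
rotation. The proof shows that, in any graph, a partition of the vertices into
non-maximal cliques yields a spectrally arbitrary multiplicity list. A further
application of the same computations solves the problem for all clique-path
graphs.
\end{abstract}

\noindent{\bf Keywords:} Inverse eigenvalue problem; Block graph; Schur
complement; Multiplicity list; Strong spectral property
\medskip

\noindent{\bf AMS subject classifications:} 05C50, 15A18, 15B57, 65F18.

\section{Introduction}

For a simple graph $G$, let $\calS(G)$ consist of the real symmetric matrices
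$A=(a_{uv})$, indexed by $V(G)$, in which an off-diagonal entry $a_{uv}$ is
nonzero exactly when $u$ and $v$ are adjacent. The diagonal is free. To solve
the inverse eigenvalue problem of $G$ (IEP-$G$) is to describe the spectra of
these matrices; see \cite{HLS} for background.

Every set of distinct eigenvalues can be realized \cite{MS,SSP}, so the
difficulty lies in the multiplicities. The standard tool here is the strong
spectral property (SSP) of Barrett et al.\ \cite{SSP}, later developed in
\cite{Bif,Lib}. For block graphs, Lin, Oblak and \v{S}migoc
\cite[Theorems~4.6 and~4.8]{LOS} found many multiplicity lists that can be
realized with arbitrary eigenvalues. They derive a relative version of the SSP
from a transversality theorem and use it to append a clique to a graph. They
iterate this step from a specially constructed initial matrix, keeping track
of the spectra of principal submatrices, and then pass to a supergraph.
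Finally they duplicate vertices, by means of matrices in $\calS(K_n)$ with
prescribed eigenvalues and eigenvector patterns.

The proof below assumes only the implicit function theorem and elementary
linear algebra. In Section~\ref{sec:dup} a rotation duplicates a vertex. In
Section~\ref{sec:part} we assign one eigenvalue to each clique of a vertex
partition and put small entries on the edges between the cliques. The
eigenvalues have the right multiplicities when certain Schur complements
vanish. This condition is a fixed point equation for the entries inside the
cliques, and its leading term shows that these entries are nonzero.
Section~\ref{sec:block} completes the proof by exhibiting the partition for a
block graph.

Section~\ref{sec:further} is not needed for that proof. It recovers the
clique-appending theorem of \cite{LOS} and settles a question left open there.

Perturbing a diagonal matrix is an old method, used for simple eigenvalues by
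Hadeler \cite{Had} and, in the IEP-$G$, by Hassani Monfared and Shader
\cite{MS}. Our leading term is the usual second-order term of perturbation
theory. Clique partitions appear in \cite{SSP}, with up to two eigenvalues per
clique. From \cite{LOS} we take the plan of duplicating vertices last, and the
observation that a multiple eigenvalue can force the entries of a clique to be
nonzero.

\subsection{Preliminaries}

We write $\spec(A)$ for the multiset of eigenvalues of $A$, $\lambda^{(m)}$
for $m$ copies of $\lambda$, and $|G|$ for the order of $G$. A list
$\{r_1,\ldots,r_q\}$ of positive integers is \emph{spectrally arbitrary} for
$G$ if $\{\lambda_1^{(r_1)},\ldots,\lambda_q^{(r_q)}\}$ is the spectrum of a
matrix in $\calS(G)$ for every choice of distinct real numbers $\lambda_i$, in
any order.

The principal submatrix of $A$ on a set $C$ is $A[C]$, and the one obtained by
deleting $C$ is $A(C)$. With $\circ$ the entrywise product and $[A,X]=AX-XA$,
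a symmetric matrix $A$ has the \emph{SSP} if no nonzero symmetric $X$
satisfies $A\circ X=I\circ X=[A,X]=O$. Throughout, $\calF$ is a finite set of
real numbers. If $P$ is nonsingular, block elimination gives the Schur
complement formula for the nullity:
\begin{equation}\label{eq:schur}
\nul\begin{pmatrix}P&Q\\ Q\trans&R\end{pmatrix}=\nul(R-Q\trans P^{-1}Q).
\end{equation}

\section{Vertex duplication}\label{sec:dup}

To \emph{duplicate} a vertex $v$ is to add a new vertex adjacent to $v$ and to
the neighbors of $v$. A \emph{blowup} of $G$ is the result of a sequence of
duplications. The following construction is a small case of one in \cite{Smi};
see also the cloning theorem of \cite{Ahn}.

\begin{lemma}\label{lem:dup}
Let $H$ arise from $G$ by duplicating a vertex $v$. If $A\in\calS(G)$ has no
diagonal entry in $\calF$ and $\mu\in\calF$, then some $A'\in\calS(H)$ has
spectrum $\spec(A)\cup\{\mu\}$ and no diagonal entry in $\calF$.
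\end{lemma}

\begin{proof}
Put $v$ last and write
$A=\left(\begin{smallmatrix}A_1&\bb\\ \bb\trans&a\end{smallmatrix}\right)$, so
that $a\ne\mu$. Let $0<\theta<\pi/2$ and $\bu=(\cos\theta,\sin\theta)\trans$.
Conjugating $A\oplus(\mu)$ by the rotation through $\theta$ in the last two
coordinates gives
\begin{equation}\label{eq:rot}
A'=\begin{pmatrix}A_1&\bb\bu\trans\\
\bu\bb\trans&\mu I_2+(a-\mu)\bu\bu\trans\end{pmatrix}\in\calS(H).
\end{equation}
The last two diagonal entries are strictly monotone in $\theta$, so they avoid
$\calF$ for all but finitely many $\theta$.
\end{proof}

\section{Partitions into non-maximal cliques}\label{sec:part}

A clique $C$ is \emph{non-maximal} if some vertex outside $C$ is adjacent to
every vertex of $C$.

\begin{theorem}\label{thm:part}
Let $G$ be a graph whose vertex set is partitioned into non-maximal cliques
$C_1,\ldots,C_q$, and let $\lambda_1,\ldots,\lambda_q$ be distinct real
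numbers. Then some $A\in\calS(G)$ has spectrum
$\{\lambda_1^{(|C_1|)},\ldots,\lambda_q^{(|C_q|)}\}$, has the SSP, and has no
diagonal entry in $\calF$.
\end{theorem}

\begin{proof}
Let $D$ be the diagonal matrix with $d_v=\lambda_i$ for $v\in C_i$. Let
$E=(e_{uv})$ be symmetric, with $e_{uv}\neq0$ exactly when $u$ and $v$ are
adjacent and lie in different parts. Define a block diagonal matrix
$Y^\circ=Y^\circ_1\oplus\cdots\oplus Y^\circ_q$ by
\[
y^\circ_{uv}=\sum_{w\notin C_i}\frac{e_{uw}e_{vw}}{d_w-\lambda_i}
\qquad(u,v\in C_i,\text{ possibly equal}).
\]
Each $y^\circ_{uv}$ is a nonzero polynomial in the free entries of $E$,
because some $w\notin C_i$ is adjacent to both $u$ and $v$, and different $w$
contribute different monomials. We may therefore fix $E$ so that all these
finitely many numbers $y^\circ_{uv}$ are nonzero.

We look for a matrix of the form
\[
A=D+\eps E+\eps^2Y,
\]
where $Y=Y_1\oplus\cdots\oplus Y_q$ is symmetric and $Y_i$ is indexed by
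$C_i$. Let $E_i$ be the submatrix of $E$ with rows outside $C_i$ and columns
in $C_i$. Listing $C_i$ last, we have
\[
A-\lambda_iI=\begin{pmatrix}A(C_i)-\lambda_iI&\eps E_i\\
\eps E_i\trans&\eps^2Y_i\end{pmatrix}.
\]
The upper left block is nonsingular at $\eps=0$. Hence
\[
\Phi(\eps,Y)=\bigoplus_{i=1}^q E_i\trans\bigl(A(C_i)-\lambda_iI\bigr)^{-1}E_i
\]
is smooth near $(0,Y^\circ)$, and $\Phi(0,Y)=Y^\circ$ for every $Y$. Thus
$Y-\Phi(\eps,Y)$ vanishes at $(0,Y^\circ)$, and its derivative in $Y$ at that
point is the identity on the space of symmetric block diagonal matrices. By
the implicit function theorem, the equation
\begin{equation}\label{eq:fix}
Y=\Phi(\eps,Y)
\end{equation}
has a solution $Y=Y(\eps)$ for small $\eps$, with $Y(\eps)\to Y^\circ$ as
$\eps\to0$. We check that the resulting $A$ is as required when $\eps\ne0$ is
small enough.

By \eqref{eq:schur} and \eqref{eq:fix}, $A-\lambda_iI$ has nullity $|C_i|$ for
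each $i$. These nullities add up to $|G|$, so $A$ has the stated spectrum.

Every entry of $Y_i$ is nonzero, as this holds for $Y_i^\circ$. Together with
the choice of $E$, this gives $A\in\calS(G)$. It also shows that
$a_{vv}=d_v+\eps^2y_{vv}$ is close to $d_v$ but not equal to it, so
$a_{vv}\notin\calF$.

Finally, every symmetric $X$ with $A\circ X=I\circ X=O$ lies in the space of
matrices that vanish on all the blocks $C_i\times C_i$. On this space
$X\mapsto[D,X]$ is injective, since the $(u,v)$-entry of $[D,X]$ is
$(d_u-d_v)x_{uv}$. An injective linear map stays injective under small
perturbations, so $X\mapsto[A,X]$ is injective there as well. Hence $A$ has
the SSP.
\end{proof}

\begin{example}
In a connected graph on $n\ge2$ vertices, every single vertex is a non-maximal
clique. By Theorem~\ref{thm:part} and Lemma~\ref{lem:dup}, a blowup $H$ of
such a graph realizes every multiset of size $|H|$ with at least $n$ distinct
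elements. This is \cite[Theorem~2.5]{LOS}, which supplies the realizations for
lollipop and generalized barbell graphs.
\end{example}

\section{Block graphs}\label{sec:block}

We use the terminology of \cite{LOS}.

\begin{definition}
A \emph{block graph} is a connected graph in which every block (a bridge or a
maximal $2$-connected subgraph) is complete. Those whose blocks have orders
$b_1,\ldots,b_h$ form the family $\BG(b_1,\ldots,b_h)$. Deleting all but one
of the non-cut vertices from each block that has any gives the corresponding
\emph{minimal block graph}.

A \emph{refinement} of a list of positive integers is obtained by replacing
each entry with one or more positive integers that sum to it. A list
\emph{covers} $\{r_1,\ldots,r_q\}$ if it has $q$ entries, in different
positions, that are at least $r_1,\ldots,r_q$, respectively.
\end{definition}

The non-cut vertices of a block have the same closed neighborhood, so a block
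graph is a blowup of its minimal block graph. The two parts of the next
theorem give \cite[Theorems~4.6 and~4.8]{LOS}.

\begin{theorem}\label{thm:main}
Let $m_1,\ldots,m_h$ be positive integers, $G_0\in\BG(m_1+1,\ldots,m_h+1)$ and
$1\le k\le m_1$. Let $\underline r$ be a refinement of
$\{k,m_1+1-k,m_2,\ldots,m_h\}$.
\begin{enumerate}
\item[\rm(i)] Every multiset of real numbers with multiplicities
$\underline r$ is the spectrum of a matrix in $\calS(G_0)$ with the SSP.
\item[\rm(ii)] Let $G$ be a blowup of $G_0$, for instance a block graph whose
minimal block graph is $G_0$. Then every list with sum $|G|$ that covers
$\underline r$ is spectrally arbitrary for $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B_1,\ldots,B_h$ be the vertex sets of the blocks of $G_0$, with
$|B_i|=m_i+1$. Root the tree of blocks and cut-vertices at $B_1$, and for
$i\ge2$ let the cut-vertex $p_i$ be the parent of $B_i$. Assigning each vertex
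to the block nearest the root that contains it partitions $V(G_0)$ into
\[
B_1,\quad B_2\setminus\{p_2\},\quad\ldots,\quad B_h\setminus\{p_h\}.
\]
Split $B_1$ into sets of sizes $k$ and $m_1+1-k$, and subdivide further so
that the sizes of the parts are $\underline r$. Each part is a proper subset
of a block, hence a non-maximal clique. Theorem~\ref{thm:part} now gives (i).

For (ii), let $\sigma$ be a multiset of size $|G|$ whose multiplicities cover
$\underline r$, and let $\calF$ be the set of its elements. Write
$\sigma=\sigma_0\cup\sigma'$, where $\sigma_0$ has multiplicities
$\underline r$. Theorem~\ref{thm:part} realizes $\sigma_0$ in $\calS(G_0)$
with no diagonal entry in $\calF$. Now carry out the $|G|-|G_0|$ duplications
that produce $G$, using Lemma~\ref{lem:dup} to add one element of $\sigma'$
each time.
\end{proof}

\section{Further applications}\label{sec:further}

Although the proof above bypasses the clique-appending theorem
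\cite[Theorem~3.6]{LOS}, that result also follows quickly from
\eqref{eq:schur}. We use the matrix exponential as in \cite{Bif}. Below,
$\be_v$ is a standard basis vector and $\bone$ is the all-ones vector.

\begin{theorem}
Let $A\in\calS(G)$ have the SSP, let $v\in V(G)$, and let
$\lambda\notin\spec(A)\cup\spec(A(v))$. Form $H$ by adding $s\ge1$ vertices
adjacent to $v$ and to one another. Then arbitrarily close to
$M=A\oplus\lambda I_s$ there is a matrix $A'\in\calS(H)$ with the SSP and with
spectrum $\spec(A)\cup\{\lambda^{(s)}\}$, whose $s$ new diagonal entries
differ from $\lambda$.
\end{theorem}

\begin{proof}
Give the symmetric matrices the trace inner product, and let $L$ be the span
of $\calS(G\oplus K_s)$, where $\oplus$ is disjoint union. Suppose
$X=\left(\begin{smallmatrix}X_1&X_2\\ X_2\trans&O\end{smallmatrix}\right)\in
L^\perp$ commutes with $M$. Then $X_1=O$ by the SSP, and $X_2=O$ because
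$(A-\lambda I)X_2=O$. So $X\mapsto[M,X]$ is injective on $L^\perp$.

Consider the map $(K,Z)\mapsto e^KMe^{-K}-Z$, where $K$ is skew-symmetric and
$Z\in L$. It vanishes at $(O,M)$, where its derivative is
$(K,Z)\mapsto[K,M]-Z$. This derivative is onto: as $\tr(X[K,M])=\tr([M,X]K)$,
a symmetric $X$ orthogonal to its image lies in $L^\perp$ and commutes with
$M$. The map therefore takes every small value near $(O,M)$. In particular,
for small $\eps\neq0$ there is a matrix
\[
A'=e^KMe^{-K}=\begin{pmatrix}B&\eps\be_v\bone\trans\\
\eps\bone\be_v\trans&C\end{pmatrix}
\]
close to $M$ with $B\in\calS(G)$. Since $\nul(A'-\lambda I)=s$, formula
\eqref{eq:schur} and Cramer's rule give
\[
C-\lambda I=\eps^2\,\frac{\det(B(v)-\lambda I)}{\det(B-\lambda I)}\,
\bone\bone\trans,
\]
which has no zero entry. Finally, $X\mapsto[A',X]$ is still injective on
$L^\perp$, so $A'$ has the SSP.
\end{proof}

By alternating rotations with Schur complements, one can replace the covering
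condition for block graphs by a count of the distinct eigenvalues. The
argument is longer and does not give the SSP.

\begin{theorem}\label{thm:count}
Let $G$ be a block graph with $h$ blocks. Every multiset $\sigma$ of $|G|$
real numbers with at least $h+1$ distinct elements is the spectrum of a matrix
in $\calS(G)$.
\end{theorem}

\begin{proof}
Fix a finite set $\calF$ containing the elements of $\sigma$, and let
$m(z)\ge0$ be the multiplicity of $z$ in $\sigma$. Consider families
$\calD=(D_z)_{z\in\calF}$ of diagonal matrices close to
$\calD^\circ=(zI)_{z\in\calF}$. We show by induction on $|G|$ that for every
$\eta>0$ there is a smooth map $\calD\mapsto A_\calD\in\calS(G)$, defined near
$\calD^\circ$, such that
\begin{enumerate}
\item[(a)] $\nul(A_\calD-D_z)\ge m(z)$ for all $z\in\calF$;
\item[(b)] $A_{\calD^\circ}$ is within $\eta$ of a diagonal matrix with
spectrum $\sigma$, and it has no diagonal entry in $\calF$ if $|G|\geq2$.
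\end{enumerate}
The theorem is (a) at $\calD^\circ$. If $G=K_1$, which has no blocks, and
$\sigma=\{\nu\}$, take $A_\calD=D_\nu$.

\emph{Case 1: a block of order at least $3$ has two non-cut vertices $v,w$.}
List them last. As $|G|\ge h+2$, we can delete an element $\mu$ from $\sigma$
and keep $h+1$ distinct ones. Let $A'$ be the map given by induction for $G-w$
and the remaining multiset, with $\eta/2$ in place of $\eta$. With $\bu$ as in
Lemma~\ref{lem:dup}, put
\[
\Delta_z=(D_z-D_\mu)[\{v,w\}],\qquad \psi_\mu=0,\qquad
\psi_z=1/(\bu\trans\Delta_z^{-1}\bu)\quad(z\ne\mu).
\]
Let $D'_z$ be $D_z(w)$ with its last diagonal entry changed to $\mu+\psi_z$.
The family $\calD'$ depends smoothly on $\calD$ and equals $(zI)$ at
$\calD^\circ$. Write
$A'_{\calD'}=\left(\begin{smallmatrix}A_1&\bb\\
\bb\trans&a\end{smallmatrix}\right)$, and define $A_\calD$ as the matrix in
\eqref{eq:rot} with $D_\mu[\{v,w\}]$ in place of $\mu I_2$. For
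$P=I\oplus\bu\trans$ we have
\[
A_\calD-D_z=P\trans(A'_{\calD'}-D'_z)P+
\bigl(O\oplus(\psi_z\bu\bu\trans-\Delta_z)\bigr).
\]
The $2\times2$ matrix $\psi_z\bu\bu\trans-\Delta_z$ is zero for $z=\mu$. For
$z\neq\mu$ it annihilates $\Delta_z^{-1}\bu$, so its rank is at most $1$.
Comparing ranks gives (a). At $\calD^\circ$ we recover the matrix of
Lemma~\ref{lem:dup}, so (b) holds for a suitable small $\theta$.

\emph{Case 2: there is no such block.} If $h=1$, then $G=K_2$. If $h\ge2$,
each block has at most one non-cut vertex, so an end block is an edge; there
are also at most $h-1$ cut-vertices, so $|G|\le2h-1$. In either case $G$ has a
leaf $w$, with neighbor $v$, and some $\lambda$ has $m(\lambda)=1$. Let $A'$
be the map given by induction for $G-w$ and $\sigma\setminus\{\lambda\}$. By
(b) we may choose it within $\eta/2$ of a diagonal matrix at $\calD^\circ$,
and so that $A'_{\calD^\circ}-\lambda I$ has an inverse with no zero on the
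diagonal. For $(d,\eps)$ near $(\lambda,0)$ put $D'_\lambda=D_\lambda(w)$ and
\[
D'_z=D_z(w)+\frac{\eps^2\,\be_v\be_v\trans}{d-(D_z)_{ww}}\quad(z\ne\lambda),
\qquad
A_\calD=\begin{pmatrix}A'_{\calD'}&\eps\be_v\\ \eps\be_v\trans&d\end{pmatrix}.
\]
For $z\ne\lambda$, the Schur complement of the last diagonal entry of
$A_\calD-D_z$ is $A'_{\calD'}-D'_z$, which gives (a). For $z=\lambda$, formula
\eqref{eq:schur} shows that (a) holds when
\[
d=(D_\lambda)_{ww}+\eps^2\,
\be_v\trans\bigl(A'_{\calD'}-D'_\lambda\bigr)^{-1}\be_v.
\]
The implicit function theorem solves this equation for $d$ as a smooth
function of $(\calD,\eps)$ near $(\calD^\circ,0)$. Fix a small $\eps\ne0$. At
$\calD^\circ$, the number $d$ is close to $\lambda$ but not equal to it, so
$d\notin\calF$. If $|G|\geq3$, the other diagonal entries avoid $\calF$ by
continuity. If $\sigma=\{\lambda,\nu\}$, the other diagonal entry is
$\nu+\eps^2/(d-\nu)\notin\calF$. Thus (b) holds.
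\end{proof}

A \emph{clique-path graph} $KP(b_1,\ldots,b_h)$ is a block graph with blocks
of orders $b_1,\ldots,b_h$ in which two blocks meet exactly when they are
consecutive. The next result is proved in \cite[Corollary~4.9]{LOS} when at
most one of $b_2,\ldots,b_{h-1}$ exceeds $2$.

\begin{corollary}
Let $G=KP(b_1,\ldots,b_h)$. A multiset of $|G|$ real numbers is the spectrum
of a matrix in $\calS(G)$ if and only if it has at least $h+1$ distinct
elements.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:count}. Necessity follows from the standard
shortest path argument. Distinct non-cut vertices $x$ and $y$ in the first and
last blocks are joined by a unique shortest path, of length $h$. For
$A\in\calS(G)$, the entry $(A^j)_{xy}$ is therefore zero for $j<h$ and nonzero
for $j=h$. So the minimal polynomial of $A$ has degree greater than $h$.
\end{proof}

\begin{example}
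The list $\{3,1,1,1,1\}$ is spectrally arbitrary for $KP(2,3,3,2)$. This
answers the question in \cite[Example~4.10]{LOS}.
\end{example}

\begin{thebibliography}{9}

\bibitem{Ahn} J.~Ahn, C.~Alar, B.~Bjorkman, S.~Butler, J.~Carlson,
A.~Goodnight, H.~Knox, C.~Monroe and M.~C.~Wigal, Ordered multiplicity inverse
eigenvalue problem for graphs on six vertices, arXiv:1708.02438.

\bibitem{SSP} W.~Barrett, S.~Fallat, H.~T.~Hall, L.~Hogben, J.~C.-H.~Lin and
B.~L.~Shader, Generalizations of the Strong Arnold Property and the minimum
number of distinct eigenvalues of a graph, \emph{Electron. J. Combin.} 24
(2017), P2.40.

\bibitem{Bif} S.~M.~Fallat, H.~T.~Hall, J.~C.-H.~Lin and B.~L.~Shader, The
bifurcation lemma for strong properties in the inverse eigenvalue problem of a
graph, arXiv:2112.11712.

\bibitem{Had} K.~P.~Hadeler, Ein inverses Eigenwertproblem, \emph{Linear
Algebra Appl.} 1 (1968), 83--101.

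\bibitem{MS} K.~Hassani Monfared and B.~L.~Shader, Construction of matrices
with a given graph and prescribed interlaced spectral data, \emph{Linear
Algebra Appl.} 438 (2013), 4348--4358.

\bibitem{HLS} L.~Hogben, J.~C.-H.~Lin and B.~L.~Shader, \emph{Inverse Problems
and Zero Forcing for Graphs}, Mathematical Surveys and Monographs 270,
American Mathematical Society, 2022.

\bibitem{LOS} J.~C.-H.~Lin, P.~Oblak and H.~\v{S}migoc, On the inverse
eigenvalue problem for block graphs, arXiv:2012.12495. Statement numbers refer
to the version of December 2020.

\bibitem{Lib} J.~C.-H.~Lin, P.~Oblak and H.~\v{S}migoc, The liberation set in
the inverse eigenvalue problem of a graph, arXiv:2302.01670.

\bibitem{Smi} H.~\v{S}migoc, The inverse eigenvalue problem for nonnegative
matrices, \emph{Linear Algebra Appl.} 393 (2004), 365--374.

\end{thebibliography}

\end{document}
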